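\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Sharp equivariant Weyl laws]{Sharp equivariant Weyl laws for invariant Schr\"odinger operators on compact manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
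Let a compact Lie group act isometrically on a closed Riemannian manifold, with arbitrary orbit types. We prove the generalized equivariant semiclassical Weyl law of K\"uster and Ramacher with the optimal remainder. No logarithms occur, spectral windows may have any length $\gg h$, and highest weights may have any size $\ll h^{-1}$. If almost no reduced trajectory is periodic, we also find the second term, an integral over the boundary of the orbit space. Finally, we prove a Weyl law that is uniform over all irreducible representations and needs no assumption on the energy. Its remainder is optimal when the orbit space has dimension at least four.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Problem and setup}
Let $M$ be a closed connected Riemannian manifold of dimension $n$ on which a compact Lie group $G$, possibly disconnected, acts by isometries. Let $H$ be a principal isotropy group and $\kappa=\dim G/H$, and assume that
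\[ d:=\dim M/G=n-\kappa\ge1 . \]
For a smooth real invariant potential $V$ and $h\in(0,1]$ we consider
\[ P=-h^2\Delta+V,\qquad p(x,\xi)=|\xi|^2+V(x),\qquad \Sigma_c=p^{-1}(c). \]

Let $\pi_\chi$ be an irreducible representation with character $\chi$ and dimension $d_\chi$, and let $T_\chi$ be the projection onto its isotypic component $L^2_\chi(M)$. Put $m_\chi=[\pi_\chi|_H:1]$ and $\widehat G'=\{\chi:m_\chi\geq1\}$. Fix an invariant inner product on $\mathfrak g$, let $c_\chi\ge0$ be the Casimir eigenvalue of $\pi_\chi$, and set $\jb\chi=(1+c_\chi)^{1/2}$. For connected $G$ this is comparable to one plus the length of the highest weight. Choose an orthonormal basis of eigenfunctions $u_j$ of $P$, with eigenvalues $E_j$, each lying in one isotypic component. We write
\[ J_\chi(I)=\{j:u_j\in L^2_\chi(M),\ E_j\in I\},\quad J_\chi=J_\chi(\R),\quad N_\chi(E)=\#J_\chi((-\infty,E]). \]

On the classical side, let $\mathbb J:T^*M\to\mathfrak g^*$ be the momentum map and $\Omega=\mathbb J^{-1}(0)$. The fibre of $\Omega$ over $x$ is the conormal space $N_x^*$ of the orbit $Gx$. If $M_\reg$ is the union of the principal orbits, the reduced symplectic volume is given by
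\begin{equation}\label{eq:mu}
\int a\,d\mu=\int_{M_\reg}\int_{N_x^*}a(x,\xi)\,d\xi\,\frac{dx}{\vol(Gx)}.
\end{equation}
Near a regular value of $p$ it decomposes as $\mu=\int\mu_E\,dE$, where $\mu_E$ is the reduced Liouville measure on $\Omega\cap\Sigma_E$.

K\"uster and Ramacher \cite[Theorem 4.1]{KR} study the sums of $\jb{Bu_j,u_j}$ over $J_\chi([c,c+h^\delta])$, where $c$ is a regular value and $B\in\Psi^0_{h,\delta}(M)$. They average over families of characters of growth rate $\vartheta$. For
\[ \delta<\frac1{2\kappa+4},\qquad \vartheta<\frac{1-(2\kappa+4)\delta}{2\kappa+3} \]
their Weyl law has relative remainder
\[ O\Big(h^\delta+h^{\frac{1-(2\kappa+3)\vartheta}{2\kappa+4}-\delta}(\log h^{-1})^{\Lambda-1}\Big), \]
where $\Lambda$ is the length of the longest chain of isotropy types. They also suggest that there is a critical growth rate beyond which the asymptotics change qualitatively. We determine the true remainder, the true ranges of $\delta$ and $\vartheta$, and the critical rate.

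\subsection{Results}
As in \cite{KR}, $\Psi^0_{h,\rho}(M)$ denotes the semiclassical pseudodifferential operators of order $0$ whose symbols lose a factor $h^{-\rho}$ with each derivative. We let $\rho$ vary independently of the length of the window.

\begin{result}[Sharp generalized equivariant Weyl law]\label{A}
Let $c$ be a regular value of $p$. There is $\varepsilon>0$ with the following property. If $0\le\rho<\frac12$ and $B\in\Psi^0_{h,\rho}(M)$ has principal symbol $b$, then
\[
\frac{(2\pi h)^d}{d_\chi m_\chi}\sum_{j\in J_\chi(I)}\jb{Bu_j,u_j}
=\int_{p^{-1}(I)}b\,d\mu+O\Big(h+|I|\big(h^{1-2\rho}+h^{1-\rho}\jb\chi\big)\Big),
\]
uniformly for all intervals $I\subset[c-\varepsilon,c+\varepsilon]$ and all $\chi\in\widehat G'$ with $h\jb\chi\le\varepsilon$.
\end{result}

None of the three remainder terms can be improved (Examples \ref{ex}). For $\rho=0$, the law of \cite{KR} therefore holds for all $\delta<1$ and all $\vartheta<1$, with remainder
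\[ O(h^\delta+h^{1-\delta}+h^{1-\vartheta}), \]
see Corollary \ref{cor:fam}. The critical growth rate is $1$. For the Laplacian, Corollary \ref{cor:count} says that the number of eigenvalues $\le\lambda^2$ in $L^2_\chi(M)$ is
\begin{equation}\label{eq:lap}
d_\chi m_\chi\Big(\frac{\omega_d\vol(M/G)}{(2\pi)^d}\lambda^d+O\big(\jb\chi\lambda^{d-1}\big)\Big),\qquad\lambda\ge1,
\end{equation}
uniformly in $\chi$. Here $\omega_d$ is the volume of the unit ball in $\R^d$.

To describe the second term, write the normal space of an orbit $Gx$ as $W_0\oplus W_1$, where $W_0$ is the subspace fixed by $G_x$. Call $Gx$ a \emph{boundary orbit} if $W_1\ne0$ and $G_x$ is transitive on the unit sphere of $W_1$. The boundary orbits form a Riemannian manifold $\mathcal B\subset M/G$ of dimension $d-1$. On $\mathcal B$ we define the locally constant function
\[
\nu_\chi=\sum_{\ell\ge0}\Big(\ell+\frac{\dim W_1-2}2\Big)\dim\operatorname{Hom}_{G_x}(\pi_\chi,\mathcal H_\ell),
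\]
where $\mathcal H_\ell$ is the space of homogeneous harmonic polynomials of degree $\ell$ on $W_1$. The multiplicities in this sum add up to $m_\chi$.

\begin{result}[Two-term equivariant Weyl law]\label{B}
Let $c$ be a regular value of $p$. Assume that the points $z$ with $\exp(tH_p)z\in Gz$ for some $t>0$ form a $\mu_c$-null set. Then for fixed $\chi\in\widehat G'$,
\[
\frac{N_\chi(c)}{d_\chi}=\frac{m_\chi\,\omega_d}{(2\pi h)^d}\int_{M/G}(c-V)_+^{d/2}
-\frac{\omega_{d-1}}{2(2\pi h)^{d-1}}\int_{\mathcal B}\nu_\chi\,(c-V)_+^{(d-1)/2}+o(h^{1-d}).
\]
\end{result}

For a reflection one has $\nu_\chi=\mp\frac12$, which gives the familiar Neumann and Dirichlet terms.

At the critical rate the leading term must depend on $\chi$. For a principal orbit $\cO$, let $P_\cO=-h^2\Delta_\cO+V|_\cO$, where $\Delta_\cO$ is the Laplacian of the induced metric. Its restriction to $L^2_\chi(\cO)$ is a matrix of size $d_\chi m_\chi$.

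\begin{result}[Uniform equivariant Weyl law]\label{C}
Fix $E_0\in\R$. Uniformly for all $\chi\in\widehat G'$, all $E\le E_0$ and all $h\in(0,1]$,
\[
(2\pi h)^dN_\chi(E)=\omega_d\int_{M_\reg/G}\tr\big(T_\chi(E-P_\cO)_+^{d/2}\big)\,d\cO+O\big(d_\chi m_\chi\,\epsilon(h)\big),
\]
where
\[
\epsilon(h)=\begin{cases}
h&\text{if $d\ge4$, or if $d=3$ and $\mathcal B=\emptyset$},\\
h\log(2/h)&\text{if $d=3$ and $\mathcal B\neq\emptyset$},\\
h^{d/3}&\text{if $d\le2$}.\end{cases}
\]
\end{result}

Spheres show that $\epsilon(h)=h$ is optimal. In the last two cases we do not know the optimal remainder.

\subsection{Previously known results and outlook}
The leading term for fixed $\chi$ is due to Donnelly \cite{Do} and Br\"uning--Heintze \cite{BH1}. These papers also give remainder estimates when all orbits have the same dimension. For general actions, Ramacher \cite{R1} used resolution of singularities to obtain \eqref{eq:lap} with remainder $O_\chi(\lambda^{d-1}(\log\lambda)^\Lambda)$. Weich \cite{We} treated the semiclassical problem in $\R^n$.

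In \cite{R2}, characters may grow at rates below $1/(2\kappa+3)$. For tori, \cite{R3} proves local Weyl laws for weights up to $\lambda/\log\lambda$, with a remainder that is linear in the weight but blows up at singular orbits. Ladders of representations for free actions are studied in \cite{GU}. The equivariant heat trace has a full expansion, possibly with logarithms \cite{BH2}, and Richardson \cite{Ri} computed the first coefficients in special cases of the related problem for foliations. A Weyl law without remainder for singular Riemannian foliations is proved in \cite{LMR}.

Our proofs use no resolution of singularities. We average over a family of equivariant diffeomorphisms, which turns the spectral density at scale $h$ into the trace of a pseudodifferential operator. We then compute such traces by induction over slices. A logarithm could arise only at $\mathcal B$, and there invariance of the symbol cancels it.

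Several ingredients are borrowed. Induction over slices and their unit spheres goes back to \cite{BH1,BH2}. The averaging is a variant of Ivrii's use of microhyperbolicity \cite{Iv} and of spectral averaging for random operators. The Tauberian argument for Theorem \ref{B} is that of Duistermaat--Guillemin \cite{DG}. Theorem \ref{C} uses dispersion on submanifolds as in Burq--G\'erard--Tzvetkov \cite{BGT} (see also \cite{WXZ}), with time scales depending on the point as in Seeley \cite{Se}.

The papers \cite{R1,R2,R3} cover general elliptic pseudodifferential operators, whereas we treat only Schr\"odinger operators. The main question left open here is whether Theorem \ref{C} holds with $\epsilon(h)=h$ for all $d\ge2$.

\section{Background}

\subsection{Semiclassical analysis}
We recall some standard facts, see \cite{DS,Zw}. Let $0<h\le\beta^2\le1$. An amplitude belongs to $S_\beta$ if
\[ \|\partial^\alpha a(x,y,\xi)\|\le C_{\alpha,N}\,\beta^{-|\alpha|}\jb\xi^{-N}\qquad\text{for all }\alpha,N. \]
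It may take values in the endomorphisms of a finite-dimensional Hilbert space. An operator $A$ on an $n$-manifold $X$ belongs to $\cA_\beta(X)$ if its kernel $A(x,y)$ is supported in a fixed compact set, is $O(h^\infty)$ in $C^\infty$ off the diagonal, and in charts has the form
\[ (2\pi h)^{-n}\int e^{i(x-y)\cdot\xi/h}a(x,y,\xi)\,d\xi,\qquad a\in S_\beta . \]
All constants are understood to be independent of $h$, $\beta$, the Hilbert space, and any other parameters. The following properties hold, including in the limiting case $h=\beta^2$.
\begin{itemize}
\item[(P1)] The class is invariant under diffeomorphisms. The amplitude can be replaced by a left, right or Weyl symbol in $S_\beta$. These agree with $\sigma(A)=a(x,x,\xi)$ modulo $h\beta^{-2}S_\beta$, and $\sigma(A)$ is defined on $T^*X$ up to the same error.
\item[(P2)] $A$ is bounded from $H_h^{-N}$ to $H_h^N$ for all $N$ (Calder\'on--Vaillancourt).
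\item[(P3)] Restricting the kernel to a submanifold of codimension $k$ gives $(2\pi h)^{-k}$ times an element of $\cA_\beta$. Its symbol is the integral of $\sigma(A)$ over the conormal variables.
\end{itemize}

We use stationary phase in the following form. Let $f(v,\eta)$, with $v,\eta\in\R^k$, take values in a normed space. Suppose that $\|\partial_v^\alpha\partial_\eta^{\alpha'}f\|\le C_{\alpha\alpha'}l_1^{-|\alpha|}l_2^{-|\alpha'|}$ and $h\le l_1l_2$. Then
\begin{equation}\label{eq:SP}
\frac1{(2\pi h)^k}\iint e^{\pm iv\cdot\eta/h}f\,dv\,d\eta=f(0,0)\pm ih\,(\partial_v\cdot\partial_\eta f)(0,0)+O\Big(\frac{h^2}{l_1^2l_2^2}\Big).
\end{equation}
This may be differentiated with respect to parameters.

If $f\in C_c^\infty(\R)$, then $f(P)\in\cA_1(M)$. If $p+hp_1$ is the left symbol of $P$ in a chart, then that of $f(P)$ is
\begin{equation}\label{eq:fP}
f(p)+h\Big(f'(p)p_1+\frac1{2i}f''(p)\,\partial_\xi p\cdot\partial_xp\Big)+O(h^2).
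\end{equation}
The coefficient of $h$ is odd in $\xi$. Each seminorm of the remainder is controlled by finitely many derivatives of $f$.

Finally, let $q_0$ be a compactly supported left symbol in a chart. For small $|t|$, the kernel of $e^{itP/h}\Op(q_0)$ is, up to $O(h^\infty)$,
\begin{equation}\label{eq:WKB}
(2\pi h)^{-n}\int e^{i(\varphi(t,x,\xi)-y\cdot\xi)/h}q(t,x,\xi)\,d\xi,\qquad
\partial_t\varphi=p(x,\partial_x\varphi),\quad\varphi|_{t=0}=x\cdot\xi .
\end{equation}
Here $q$ is bounded in $C^\infty$, is supported near $\supp q_0$, and equals $q_0$ at $t=0$. The construction depends smoothly on parameters in $P$.

\subsection{Slices and measures}\label{sec:slices}
By the slice theorem \cite{Br}, an orbit with isotropy group $K$ has a neighbourhood equivariantly diffeomorphic to a \emph{tube} $G\times_KW$, where $W$ is an orthogonal representation of $K$. Every $G$-manifold $X$ below has connected orbit space and is either closed or a tube. For a tube we always write
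\[ W=W_0\oplus W_1,\quad W_0=W^K,\quad k=\dim W_1,\quad d_1=\dim W_1/K=d-\dim W_0, \]
and $S$ for the unit sphere of $W_1$. The group $H$ is also a principal isotropy group of $K$ on $W$, $W_1$ and $S$. If $W_1=0$, the orbit is principal. If $d_1=1$, it is a boundary orbit. If $Z$ ranges over a small ball in $\mathfrak k^\perp$, then $(Z,w)\mapsto[\exp Z,w]$ is a chart.

The measure \eqref{eq:mu} is the invariant lift of the symplectic volume of $T^*(X_\reg/G)$. It is therefore independent of the metric and is preserved by equivariant diffeomorphisms.

Write points of $W$ as $(y,s\omega)$ with $y\in W_0$ and $\omega\in S$. On compact subsets of the tube, the Riemannian measure of the orbit space satisfies
\begin{equation}\label{eq:polar}
d\cO\asymp dy\;s^{d_1-1}ds\;d\cO',
\end{equation}
where $d\cO'$ is the corresponding measure on $S/K$. If $d_1\ge2$, the same holds for the measure of $\mathcal B$, with $s^{d_1-2}$ and the boundary of $S/K$. By induction on the dimension, $M/G$ and $\mathcal B$ have finite volume.

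\section{Equivariant semiclassical trace formulas}

Let $(\tau,F)$ be a finite-dimensional unitary representation of $G$, not necessarily irreducible. Put $m=\dim F^H$, and let $\lambda\ge1$ satisfy $\|d\tau(Z)\|\le\lambda|Z|$ for $Z\in\mathfrak g$. Let $\Pi_\tau$ be the projection of $L^2(X;F)$ onto the functions with $u(gx)=\tau(g)u(x)$. For a scalar or $\operatorname{End}F$-valued operator $A$, set
\[ \tr_\tau A=\tr(\Pi_\tau A)=\int_X\int_G\tr\big(\tau(g)^{-1}A(gx,x)\big)\,dg\,dx . \]
For scalar $A$ and $\tau=\overline\pi_\chi$ we have $\tr(T_\chi A)=d_\chi\tr_\tau A$ and $m=m_\chi$, and we may take $\lambda=\jb\chi$. No constant in this section depends on $\tau$.

\begin{lem}\label{lem:apriori}
If $A\in\cA_\beta(X)$ is scalar or $\operatorname{End}F$-valued, then $\Pi_\tau A$ has trace norm $O(mh^{-d})$. Moreover,
\begin{equation}\label{eq:crude}
N_\chi(E)\le Cd_\chi m_\chi h^{-d}\jb E^{d/2}.
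\end{equation}
\end{lem}

\begin{proof}
A tube with $W\neq0$ is a dense open subset of $G\times_KS(W\oplus\R)$, where $S(\cdot)$ denotes the unit sphere. So we may assume that $X$ is closed. Let $k_t\ge0$ be the heat kernel. Averaging over $G_x$ replaces $\tr\tau(g)^{-1}$ by $\tr(\Pi_x\tau(g)^{-1})$, where $\Pi_x$ projects onto $F^{G_x}$ and has rank $m$ for principal $x$. Hence
\[ \tr_\tau e^{t\Delta}\le m\int_X\int_Gk_t(gx,x)\,dg\,dx\le Cm(1+t^{-d/2}). \]
The last bound is the one of \cite{BH1,Do}. It also follows from the Gaussian bound for $k_t$, Lemma \ref{lem:geom}(a), and $\vol(X/G)<\infty$.

Together with the min--max principle, this gives \eqref{eq:crude}. Integration in $t$ gives $\tr_\tau(1-h^2\Delta)^{-N}\le Cmh^{-d}$ for large $N$. Finally, $(1-h^2\Delta)^NA$ is bounded by (P2).
\end{proof}

We also need a localized version. Let $A\in\cA_\beta(W_1)$ and $h\beta^{-2}\le t\le1$, and let $g$ be a radial function with $|g|\le1$ supported in $\{|w|\le2t\}$. Then
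\begin{equation}\label{eq:local}
|\tr_\tau(gA)|\le Cm\,(t/h)^{d_1}.
\end{equation}
Indeed, we may multiply $A$ on both sides by a smooth radial cutoff at scale $t$. Dilation by $t$ then produces an element of $\cA_\beta(W_1)$ with $h/t$ in place of $h$, and Lemma \ref{lem:apriori} applies.

\begin{prop}\label{prop:trace}
For scalar $A\in\cA_\beta(X)$,
\[ (2\pi h)^d\tr_\tau A=m\int\sigma(A)\,d\mu+O(m\cR),\qquad \cR=\frac h{\beta^2}+\frac{h\lambda}\beta . \]
\end{prop}

\begin{proof}
We use induction on $\dim X$, for all compact Lie groups at once. By Lemma \ref{lem:apriori} we may assume $\cR\le1$. An invariant partition of unity reduces us to $X=G\times_KW$. Averaging $A$ over the group changes neither side, so at each stage we may assume that $A$ and $\sigma(A)$ are invariant.

\emph{Step 1: reduction to the slice.}
The map $u\mapsto v=u([e,\cdot])$ identifies $G$-equivariant functions on $X$ with $K$-equivariant functions on $W$, and $u([\exp Z,w])=\tau(\exp Z)v(w)$. Let $a(Z,w,Z',w',\zeta,\xi)$ be an amplitude of $A$ in the chart of Section \ref{sec:slices}, cut off to small $Z'$. On equivariant functions, $A$ acts as an operator $A^W$ whose amplitude is, up to $O(h^\infty)$,
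\begin{equation}\label{eq:slice}
(2\pi h)^{-\dim\mathfrak k^\perp}\iint e^{-iZ'\cdot\zeta/h}\,a(0,w,Z',w',\zeta,\xi)\,\tau(\exp Z')\,dZ'\,d\zeta .
\end{equation}
Thus $\tr_\tau A=\tr_\tau A^W$, the second trace being taken for the group $K$.

By Duhamel's formula, $\|\partial^\alpha\tau(\exp Z')\|\le C\lambda^{|\alpha|}$. Apply \eqref{eq:SP} with $l_1^{-1}=\beta^{-1}+\lambda$ and $l_2=\beta$. It shows that \eqref{eq:slice} equals the scalar amplitude $a(0,w,0,w',0,\xi)$ modulo $\cR S_\beta$. The error is admissible by Lemma \ref{lem:apriori}. The leading terms for $X$ and $W$ agree, since $X/G=W/K$ and the conormal space of $G[e,w]$ is $\{\zeta=0\}\times N_w^*(Kw)$.

\emph{Step 2: removal of $W_0$.}
Since $K$ fixes $W_0$, an operator $A$ on $W$ with amplitude $a$ satisfies $\tr_\tau A=(2\pi h)^{-\dim W_0}\tr_\tau A_1$. Here $A_1$ acts on $W_1$ and has amplitude
\[ \iint_{T^*W_0}a(y,w,y,w',\eta,\xi)\,dy\,d\eta . \]
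Again the leading terms agree. If $W_1=0$, then $A_1$ is a number, $\tr_\tau A_1=mA_1$, and we are done.

From now on $A$ acts on $W_1\neq0$, its kernel is supported in the unit ball, and $t:=\cR$. By \eqref{eq:local} and homogeneity of $\mu$, the region $|w|\le2t$ contributes $O(mt^{d_1})$ to each side of the asserted formula.

\emph{Step 3: the case $d_1\ge2$.}
For $t\le s\le1$, dilation by $s$ and (P3) give
\[ A(s\omega,s\omega')=s^{-k}(2\pi h/s)^{-1}A_s(\omega,\omega'),\qquad \sigma(A_s)(\omega,\eta)=\int_\R\sigma(A)(s\omega,\eta+r\omega)\,dr, \]
where $A_s\in\cA_\beta(S)$ with $h/s$ in place of $h$. Polar coordinates and the induction hypothesis for $S$ yield
\begin{align*}
\tr_\tau(1_{\{|w|>t\}}A)&=\frac1{2\pi h}\int_t^1\tr_\tau A_s\,ds\\
&=\frac m{(2\pi h)^{d_1}}\int_t^1s^{d_1-1}\Big(\int\sigma(A_s)\,d\mu_S+O(\cR/s)\Big)ds .
\end{align*}
The first term is the leading term over $\{|w|>t\}$. The second is admissible because $\int_0^1s^{d_1-2}ds\le1$.

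\emph{Step 4: the case $d_1=1$.}
Let $a$ be the Weyl symbol of $A$, which is $K$-invariant. If $k=1$, then $K$ acts by $\pm1$. With $m_0=\dim F^K$ and $m_1=m-m_0$ we get
\begin{equation}\label{eq:k1}
\tr_\tau A=\frac m2\int A(w,w)\,dw+\frac{m_0-m_1}2\int A(-w,w)\,dw
=\frac m{2\pi h}\int a\,d\mu+\frac{m_0-m_1}4\,a(0,0),
\end{equation}
which suffices.

Let $k\ge2$. Fix $\omega_0\in S$ with stabilizer $H$, and let $\Pi_H$ be the projection onto $F^H$. Define
\[ \phi(g_1\omega_0,g_2\omega_0)=\tr\big(\tau(g_1)^{-1}\tau(g_2)\Pi_H\big),\qquad g_1,g_2\in K. \]
This function on $S\times S$ equals $m$ on the diagonal, and its derivatives of order $j$ are $O(m\lambda^j)$. Extend it homogeneously of degree $0$ in each variable. With $z=(w+w')/2$ and $v=w-w'$ we have $|w|^2-|w'|^2=2z\cdot v$. So for a radial multiplier $g$,
\[ \tr_\tau(gA)=\frac1{\vol S}\iint g(|w|)\,|w|^{2-k}\,\delta(z\cdot v)\,\phi(w,w')A(w,w')\,dz\,dv . \]
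By invariance we may put $z=s\omega_0$. This gives the exact formula $2\pi h\tr_\tau(gA)=\int_0^\infty I(s)\,ds$, with
\begin{equation}\label{eq:I}
I(s)=(2\pi h)^{1-k}\iint_{\omega_0^\perp\times\omega_0^\perp}e^{iv\cdot\eta/h}\,g\Big(\sqrt{s^2+|v|^2/4}\Big)\,\Phi(v/s)\,b_s(\eta)\,dv\,d\eta ,
\end{equation}
where
\begin{align*}
b_s(\eta)&=\int_\R a(s\omega_0,r\omega_0+\eta)\,dr,\\
\Phi(u)&=(1+|u|^2/4)^{1-k/2}\,\phi(\omega_0+u/2,\omega_0-u/2).
\end{align*}
We have $\Phi(0)=m$ and $|\partial^\alpha\Phi(u)|\le Cm\lambda^{|\alpha|}\jb u^{-|\alpha|}$. Also $\int a\,d\mu=\int_0^\infty b_s(0)\,ds$.

Fix a smooth $\theta$ with $\theta=1$ on $[0,1]$ and $\theta=0$ on $[2,\infty)$. By Step 2 it suffices to treat $g=1-\theta(\cdot/t)$. For $s\le2t$, apply \eqref{eq:SP} with $l_1=t/\lambda$ and $l_2=\beta$ to get $I(s)=O(m)$. For $2t\le s\le1$ the cutoff equals $1$, and \eqref{eq:SP} with $l_1=s/\lambda$ gives
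\[ |I(s)-m\,b_s(0)|\le Cm\Big(\frac{h\lambda}s\,|\nabla b_s(0)|+\frac{t^2}{s^2}\Big). \]

The obvious bound $|\nabla b_s(0)|\le C\beta^{-1}$ would produce a logarithm, but invariance gives more. Every $v\perp\omega_0$ has the form $Z\omega_0$ with $Z\in\mathfrak k$. Therefore
\[ s\,\partial_za\cdot v+r\,\partial_\xi a\cdot v=0\qquad\text{at }(s\omega_0,r\omega_0). \]
It follows that $|\partial_\xi a\cdot v|\le C\beta^{-1}\min(1,s/|r|)\jb r^{-2}|v|$ there, and hence $|\nabla b_s(0)|\le C\beta^{-1}s^{1/2}$. Integration in $s$ now gives the error $O(mt)$.
\end{proof}

We turn to test functions living at scale $h$. Let $c$ be a regular value of $p$, and fix a quantization $\Op$ on $M$ with $\Op(1)=1$.

\begin{lem}\label{lem:loc}
Let $\theta\in C_c^\infty(T^*M)$ equal $1$ near $\Omega\cap\Sigma_c$. There is $\varepsilon>0$ such that $\|(1-\Op(\theta))u_j\|=O(h^\infty)$, uniformly for $h\jb\chi\le\varepsilon$ and $j\in J_\chi([c-2\varepsilon,c+2\varepsilon])$.
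\end{lem}

\begin{proof}
Let $\mathcal C$ be the Casimir operator acting on $M$. Then $u_j$ is annihilated by $(P-E_j)^2+h^4(\mathcal C-c_\chi)^2$. The principal symbol of this operator is $(p-E_j)^2+(|\mathbb J|^2-h^2c_\chi)^2$. For small $\varepsilon$ it is at least a fixed positive multiple of $\jb\xi^4$ on $\supp(1-\theta)$. The elliptic estimate gives the claim.
\end{proof}

\begin{prop}\label{prop:density}
There are $\varepsilon,T_0>0$ with the following property. Let $\gamma\in\mathcal S(\R)$ satisfy $\supp\hat\gamma\subset[-T_0,T_0]$, and let $B$ be as in Theorem \ref{A}. Uniformly for $|E-c|\le\varepsilon$ and $h\jb\chi\le\varepsilon$,
\[
\frac{(2\pi h)^d}{d_\chi m_\chi}\sum_{j\in J_\chi}\frac1h\gamma\Big(\frac{E_j-E}h\Big)\jb{Bu_j,u_j}
=\hat\gamma(0)\int b\,d\mu_E+O\big(h^{1-2\rho}+h^{1-\rho}\jb\chi\big).
\]
Moreover, $\frac d{dE}\int b\,d\mu_E=O(h^{-\rho})$.
\end{prop}

\begin{proof}
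Put $\beta=h^\rho$ and $\gamma_h=h^{-1}\gamma(\cdot/h)$. Let $z=(x_0,\xi_0)\in\Omega\cap\Sigma_c$. There is an invariant vector field whose flow $\Theta_s$, lifted to $T^*M$, satisfies
\[ \partial_s\,p(\Theta_sz)|_{s=0}\ne0 . \]
If $\xi_0=0$, take $\nabla V$, which is nonzero at $x_0$ because $c$ is regular. If $\xi_0\neq0$, take a field generating $[g,w]\mapsto[g,e^sw]$ near the orbit $Gx_0$. Since $\xi_0$ is conormal to this orbit, $p(\Theta_sz)=e^{-2s}|\xi_0|^2+V(x_0)$.

Put $p_s=p\circ\Theta_s$. Choose a small neighbourhood $\mathcal U$ of $z$, lying over a chart, and $s_0>0$ such that $|\partial_sp_s|$ is bounded below on $\mathcal U$ for $|s|\le2s_0$. Shrinking $s_0$, choose a neighbourhood $\mathcal U'$ of $z$ with $\Theta_{-s}\mathcal U'\Subset\mathcal U$ for $|s|\le s_0$.

Cover $\Omega\cap\Sigma_c$ by finitely many such sets $\mathcal U_i'$. Take $\theta_i\in C_c^\infty(\mathcal U_i')$ with $\sum\theta_i=1$ near $\Omega\cap\Sigma_c$. By Lemma \ref{lem:loc}, \eqref{eq:crude} and the decay of $\gamma$, we may replace $B$ by $\sum B\Op(\theta_i)$. So consider one term $A=B\Op(\theta_i)\in\cA_\beta(M)$, with symbol $a=b\theta_i$.

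Let $P_s$ and $A_s$ be the conjugates of $P$ and $A$ by the pullback $\Theta_s^*$. Then $P_s$ is the Schr\"odinger operator of the pulled-back metric and potential, with symbol $p_s$. Since $\Theta_s^*$ commutes with $T_\chi$, any $\psi\in C_c^\infty((-s_0,s_0))$ with integral $1$ gives
\[ \tr\big(T_\chi\gamma_h(P-E)A\big)=\tr(T_\chi C_E),\qquad C_E:=\int\psi(s)\,\gamma_h(P_s-E)A_s\,ds . \]

We claim that $C_E\in\cA_\beta(M)$. Up to $O(h^\infty)$, the operator $A_s$ has a right symbol $a(s,y,\xi)$ supported in $\mathcal U$. It satisfies the $S_\beta$ estimates jointly in $(s,y,\xi)$ and equals $a\circ\Theta_s$ modulo $h\beta^{-2}S_\beta$. Apply \eqref{eq:WKB} to $P_s$, with $q_0=1$ near the support of this symbol, and write $\varphi=x\cdot\xi+t\tilde p(s,t,x,\xi)$. Then $\tilde p=p_s$ at $t=0$. By Fourier inversion, $C_E$ has amplitude
\[ \frac1{2\pi h}\iint e^{it(\tilde p-E)/h}\,\hat\gamma(t)\,\psi(s)\,q(s,t,x,\xi)\,a(s,y,\xi)\,ds\,dt . \]
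If $T_0$ is small, $|\partial_s\tilde p|$ is bounded below on the support, so we can use $\tilde p-E$ as a variable in place of $s$. Now \eqref{eq:SP} with $l_1=l_2=\beta$ proves the claim and gives
\[ \sigma(C_E)=\hat\gamma(0)\,c_E,\qquad c_E=\int\psi(s)\,(a\circ\Theta_s)\,\delta(p_s-E)\,ds . \]

Since $\Theta_s$ preserves $\mu$, every test function $f$ satisfies
\[ \int f(E)\int c_E\,d\mu\,dE=\int\psi(s)\int\big(af(p)\big)\circ\Theta_s\,d\mu\,ds=\int af(p)\,d\mu . \]
Thus $\int c_E\,d\mu=\int a\,d\mu_E$, and the derivative of this quantity in $E$ is $O(\beta^{-1})$. It remains to apply Proposition \ref{prop:trace} to $C_E$ and sum over $i$.
\end{proof}

\section{The sharp generalized equivariant Weyl law}\label{sec:4}

Fix an even $\gamma\in\mathcal S(\R)$ with $\supp\hat\gamma\subset[-T_0,T_0]$ and $\hat\gamma=1$ on $[-T_0/2,T_0/2]$. Put $\Gamma(x)=\int_x^\infty\gamma$.

Every bounded, rapidly decreasing function has a Schwartz majorant with Fourier transform supported in $[-T_0,T_0]$. To see this, take a nonnegative Schwartz function with that Fourier support which is positive on $[0,1]$, and sum its integer translates with rapidly decreasing coefficients. Let $\gamma_+$ be such a majorant of both $|1_{(-\infty,0]}-\Gamma|$ and $|1_{(-\infty,0)}-\Gamma|$.

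\begin{proof}[Proof of Theorem \ref{A}]
If $I$ has endpoints $e_1\le e_2$, then
\[ \Big|1_I(E_j)-\int_I\frac1h\gamma\Big(\frac{E_j-E}h\Big)dE\Big|\le\sum_{i=1,2}\gamma_+\Big(\frac{E_j-e_i}h\Big). \]
Multiply by $|\jb{Bu_j,u_j}|\le\|B\|$ and sum over $J_\chi$. By Proposition \ref{prop:density} for the identity operator, with $\rho=0$, the right side contributes $O(d_\chi m_\chi h^{1-d})$. The smoothed sum is evaluated by integrating the same proposition over $E\in I$.
\end{proof}

\begin{cor}\label{cor:count}
If $c$ is a regular value of $p$, then uniformly for all $\chi\in\widehat G'$,
\[ (2\pi h)^dN_\chi(c)=d_\chi m_\chi\big(\mu\{p\le c\}+O(h\jb\chi)\big). \]
\end{cor}

\begin{proof}
For $h\jb\chi>\varepsilon$ use \eqref{eq:crude}. Otherwise take $f\in C_c^\infty((-\infty,c))$ with $f=1$ on $[\min V,c-\varepsilon]$. Apply Proposition \ref{prop:trace} to $f(P)$, and Theorem \ref{A} to $B=1-f(P)$ and $I=[c-\varepsilon,c]$.
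\end{proof}

Now consider finite sets $\mathcal W_h\subset\widehat G'$ satisfying
\begin{equation}\label{eq:growth}
\frac1{\#\mathcal W_h}\sum_{\chi\in\mathcal W_h}\jb\chi^N=O(h^{-\vartheta N})\qquad\text{for all }N.
\end{equation}
This holds if $\jb\chi\le Ch^{-\vartheta}$ on $\mathcal W_h$. It also holds for the semiclassical character families of growth rate $\vartheta$ in \cite{KR}. These are defined by requiring that the mean of $\|D\overline\chi\|_\infty/m_\chi$ be $O(h^{-\vartheta N})$ for every differential operator $D$ of order $N$ on $G$. To deduce \eqref{eq:growth}, use $\|(1-\Delta_G)^N\overline\chi\|_\infty=\jb\chi^{2N}d_\chi$ and $m_\chi\le d_\chi$.

\begin{cor}\label{cor:fam}
Let $c$ and $B$ be as in Theorem \ref{A}, let $0<\delta<1$, and assume \eqref{eq:growth} with $\vartheta<1-\rho$. With $I_h=[c,c+h^\delta]$,
\begin{multline*}
\frac{(2\pi)^dh^{d-\delta}}{\#\mathcal W_h}\sum_{\chi\in\mathcal W_h}\sum_{j\in J_\chi(I_h)}\frac{\jb{Bu_j,u_j}}{d_\chi m_\chi}\\
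=h^{-\delta}\int_{p^{-1}(I_h)}b\,d\mu+O\big(h^{1-\delta}+h^{1-2\rho}+h^{1-\rho-\vartheta}\big).
\end{multline*}
If $\delta>\rho$, the leading term equals $\int b\,d\mu_c+O(h^{\delta-\rho})$.
\end{cor}

\begin{proof}
By \eqref{eq:growth}, the characters with $h\jb\chi>\varepsilon$ make up a fraction $O(h^\infty)$ of $\mathcal W_h$. They are negligible by \eqref{eq:crude}. Average Theorem \ref{A} over the others. The last claim follows from the derivative bound in Proposition \ref{prop:density}.
\end{proof}

\begin{rem}
The setting of \cite{KR} is $\rho=\delta$, and the 2015 version cited here states the leading term as an integral over $\Sigma_c$. For $\rho=\delta$ this needs correction. Indeed, $b=\theta((p-c)/h^\delta)$ with $\theta\in C_c^\infty(\R)$ and $\theta(0)=0$ vanishes on $\Sigma_c$, while its average over the window need not tend to zero. Corollary \ref{cor:fam} gives the leading term for all symbols.
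\end{rem}

\begin{examples}\label{ex}
In (1)--(3) we take $V=0$ and $c=1$.

(1) Let $M=S^n$, with any $G\subset O(n+1)$ such that $d\geq1$. There are intervals of length comparable to $h$ that contain no eigenvalue. So the term $h$ in Theorem \ref{A} is necessary, as is the condition $\delta<1$. For trivial $\chi$, this also shows that $\epsilon(h)=h$ cannot be improved in Theorem \ref{C}.

(2) Let $SO(2)$ rotate the first factor of $S^2\times S^1$. The eigenvalues of weight $k$ are $h^2(l(l+1)+j^2)$ with $l\ge|k|$ and $j\in\mathbb Z$. For $h|k|\le\frac12$, counting lattice points gives
\[ (2\pi h)^2\,\#J_k(I)=4\pi^2\int_I\arccos\frac{h|k|}{\sqrt E}\,dE+O(h), \]
whereas $\mu(p^{-1}(I))=2\pi^3|I|$. So the term $|I|h\jb\chi$ is attained already for $B=1$.

(3) Let $f\in C_c^\infty(\R)$ equal $1$ near $c$. The operator $h^{1-2\rho}f(P)$ has principal symbol $0$, so the term $|I|h^{1-2\rho}$ is necessary. Next let $S^1$ act on the first factor of the flat $2$-torus. Take $B=\theta(h^{1-\rho}D_{x_1})f(P)$, where $\theta\in C_c^\infty(\R)$ and $\theta(x)=x$ near $0$. Then $b=0$ on $\Omega$, but $\jb{Bu_j,u_j}=h^{1-\rho}k$ in weight $k$ as long as this number is small. So the term $|I|h^{1-\rho}\jb\chi$ is attained.

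(4) For every action, $h^2c_\chi\le C\|h\nabla u_j\|^2\le C(E_j-\min V)$ when $j\in J_\chi$. Hence the window is empty once $h\jb\chi$ exceeds a constant. If $\kappa>0$ and $c>\min V$, the critical growth rate is therefore exactly $1$.
\end{examples}

\section{A two-term equivariant Weyl law}

In this section $\chi$ is fixed and $\tau=\overline\pi_\chi$. On $T^*\mathcal B$ we use the symplectic measure and write $p=|\eta|^2+V$.

\begin{prop}\label{prop:two}
For $f\in C_c^\infty(\R)$ and invariant $\psi\in C^\infty(M)$,
\[ \tr_\tau\big(\psi f(P)\big)=\frac{m_\chi}{(2\pi h)^d}\int\psi f(p)\,d\mu-\frac1{2(2\pi h)^{d-1}}\int_{T^*\mathcal B}\nu_\chi\,\psi f(p)+o(h^{1-d}). \]
\end{prop}

\begin{proof}
We may assume that $\psi$ is supported in a tube $G\times_KW$. Closed subgroups of $G$ satisfy the descending chain condition. We may therefore also assume the result for tubes whose group is conjugate to a proper subgroup of $K$.

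Apply Step 1 of Proposition \ref{prop:trace} with $\beta=1$. By \eqref{eq:fP} and \eqref{eq:SP}, the left symbol of the operator on $W$ is
\[ \psi f(p)|_{Z=\zeta=0}+ha_1+O(h^2), \]
where $a_1$ is $\operatorname{End}F$-valued and odd in $\xi$. If $W_1=0$, then $a_1$ does not contribute to the trace, and the result follows.

Let $W_1\ne0$, and put $\theta_t=\theta(|w_1|/t)$ for small fixed $t$, with $\theta$ as in Step 4. The result holds for $(1-\theta_t)\psi$ by induction. It suffices to show that for $\theta_t\psi$ it holds up to an error $O(th^{1-d})+o(h^{1-d})$, with the first constant independent of $t$. Steps 1 and 2 give
\[ \tr_\tau\big(\theta_t\psi f(P)\big)=(2\pi h)^{d_1-d}\tr_\tau\big(\theta_t(A_1+hA_2)\big). \]
Here $A_2\in\cA_1(W_1)$ is $\operatorname{End}F$-valued, and $A_1$ is the Weyl quantization of
\[ \bar a(w_1,\xi)=\iint_{T^*W_0}\psi f(p)|_{Z=\zeta=0}\,dy\,d\eta . \]
This symbol is $K$-invariant and even in $\xi$. By \eqref{eq:local}, the term $hA_2$ contributes $O(t^{d_1}h^{1-d})$. It remains to study
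\[ e_h=\tr_\tau(\theta_tA_1)-m(2\pi h)^{-d_1}\int\theta_t\bar a\,d\mu . \]

If $d_1\ge2$, dilation by $t$ and Proposition \ref{prop:trace} give $e_h=O((t/h)^{d_1-1})$. The boundary integral for $\theta_t\psi$ is $O(t^{d_1-1})$ by Section \ref{sec:slices}. This settles that case.

If $d_1=1$, then $\mathcal B$ meets the tube in $\{w_1=0\}$. At such points the covector $\eta\,dy$ is $K$-invariant and conormal to the orbit, so its length is its length in $T^*\mathcal B$. Thus $\bar a(0,0)=\int_{T^*\mathcal B}\psi f(p)$, and we must show that
\begin{equation}\label{eq:goal}
e_h\to-\tfrac12\,\nu_\chi\,\bar a(0,0).
\end{equation}
For $k=1$ this follows from the computation \eqref{eq:k1}, since $\nu_\chi=(m_1-m_0)/2$.

For $k\ge2$, substitute $v=hu$ in \eqref{eq:I}, and let $\check b_s$ be the inverse Fourier transform of $b_s$. Since $\theta_t$ is a smooth function of $|w_1|^2$,
\[ 2\pi h\,e_h=\int_0^\infty\theta(s/t)\int\big(\Phi(hu/s)-m\big)\,\check b_s(u)\,du\,ds+O(h^2). \]
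As $\check b_s$ is even, we may replace $\Phi$ by its even part $\Phi_+$. It satisfies $|\Phi_+(u)-m|\le C\min(1,|u|^2)$. Put $s=h\sigma$. Dominated convergence gives
\[ 2\pi e_h\to\int\check b_0(u)\int_0^\infty\big(\Phi_+(u/\sigma)-m\big)\,d\sigma\,du . \]
The inner integral is homogeneous of degree $1$ in $u$. Also $\check b_0(u)=2\pi g(|u|)$, where $g(|\cdot|)$ is the inverse Fourier transform of the radial function $\bar a(0,\cdot)$ on $W_1$. So the limit is a multiple of $\int_0^\infty g(r)r^{k-1}dr$, and hence of $\bar a(0,0)$. In other words, $e_h\to C_\tau\bar a(0,0)$, where $C_\tau$ depends only on $K$, $W_1$ and $\tau$.

To find $C_\tau$, apply the same computation, without the cutoff, to the operator $\exp(h^2\Delta-|w|^2)$ on $W_1$. By Mehler's formula its Weyl symbol is $e^{-|w|^2-|\xi|^2}+O(h^2)$ in the Schwartz topology. The leading term is therefore $m/(4h)$. On the other hand, the oscillator has eigenvalues $h(4j+2\ell+k)$, $j\geq0$, with eigenspaces isomorphic to $\mathcal H_\ell$. With $m_\ell=\dim\operatorname{Hom}_K(\pi_\chi,\mathcal H_\ell)$, the trace equals
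\[ \sum_\ell m_\ell\,\frac{e^{-h(2\ell+k-2)}}{2\sinh2h}=\frac m{4h}-\frac{\nu_\chi}2+O(h). \]
This proves \eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Put $x_j=(E_j-c)/h$. All sums below run over $J_\chi$. We first show that
\begin{equation}\label{eq:smooth}
N_\chi(c)=\sum\Gamma(x_j)+o(h^{1-d}).
\end{equation}
Let $T\ge2$ and $\mathcal T=\{t:T_0/2\le|t|\le TT_0\}$. The points $z\in\Omega\cap\Sigma_c$ with $\exp(tH_p)z\in Gz$ for some $t\in\mathcal T$ form a compact $\mu_c$-null set. Choose $b\in C_c^\infty(T^*M;[0,1])$ equal to $1$ near this set, with $\int b\,d\mu_c\le1/T$. Let $B$ be a self-adjoint quantization of $b$ and put $b_j=\jb{Bu_j,u_j}$. By the sharp G\aa rding inequality, $-C_Th\le b_j\le1+C_Th$.

If $g\in\mathcal S(\R)$ and $\supp\hat g\subset\mathcal T$, then
\begin{equation}\label{eq:nonper}
\sum(1-b_j)\,g(x_j)=O(h^\infty).
\end{equation}
Indeed, by Lemma \ref{lem:loc} we may replace $1-B$ by $A=(1-B)\Op(\theta)$, with $\theta$ supported arbitrarily close to $\Omega\cap\Sigma_c$. By compactness, no point in the microsupport of $A$ then returns to its $G$-orbit at a time $t\in\mathcal T$. The sum is an integral over $G\times\mathcal T$ of traces $\tr(Le^{itP/h}A)$, where $L$ is translation by a group element. Split $A$ into pieces with small microsupport. By Egorov's theorem and cyclicity of the trace, each piece contributes $O(h^\infty)$.

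With $D=1_{(-\infty,0]}-\Gamma$ we have
\[ \sum D(x_j)=\sum b_jD(x_j)+\sum(1-b_j)D(Tx_j)+\sum(1-b_j)\big(\Gamma(Tx_j)-\Gamma(x_j)\big). \]
The third sum is $O(h^\infty)$ by \eqref{eq:nonper}. In the first two we use $|D|\le\gamma_+$. By Proposition \ref{prop:density}, the first is at most $(C/T+O_T(h))h^{1-d}$ in absolute value.

For the second, write $\gamma_+(T\cdot)=\gamma*\gamma_+(T\cdot)+g$. Then \eqref{eq:nonper} applies to $g$. Proposition \ref{prop:density} applies to the convolution, whose Fourier transform at $0$ is $\hat\gamma_+(0)/T$. So the second sum obeys the same bound, with $C$ independent of $T$. Letting $h\to0$ and then $T\to\infty$ proves \eqref{eq:smooth}.

Now $\sum\Gamma(x_j)=\int_{-\infty}^cn_h(E)\,dE$, where $n_h(E)=\sum h^{-1}\gamma((E_j-E)/h)$. For small $\eta>0$, take $f\in C_c^\infty((-\infty,c);[0,1])$ equal to $1$ on $[\min V-1,c-\eta]$. Since $\hat\gamma=1$ near $0$,
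\[ \int_{-\infty}^cn_h\,dE=\tr\big(T_\chi f(P)\big)+\int_{c-\eta}^c(1-f)\,n_h\,dE+O(h^\infty). \]
Evaluate the trace by Proposition \ref{prop:two}. By Proposition \ref{prop:density}, the integral on the right equals its leading term up to $O(\eta h^{1-d})$. Letting $h\to0$ and then $\eta\to0$ gives the theorem.
\end{proof}

\section{A Weyl law uniform in the representation}

Let $\cO$ be a principal orbit and $\iota$ the operator of restriction to $\cO$. On $L^2(\cO)$ consider
\[ e(E)=(2\pi h)^d\,\iota\,1_{(-\infty,E]}(P)\,\iota^*,\qquad e_0(E)=\omega_d(E-P_\cO)_+^{d/2}. \]
Fubini's theorem gives $(2\pi h)^dN_\chi(E)=\int\tr(T_\chi e(E))\,d\cO$, and $T_\chi$ has rank $d_\chi m_\chi$ on $L^2(\cO)$. Theorem \ref{C} therefore follows from the estimate
\begin{equation}\label{eq:Cgoal}
\int_{M_\reg/G}\|e(E)-e_0(E)\|\,d\cO\le C\epsilon(h),
\end{equation}
in which $\chi$ no longer appears.

Let $r\le R$ be the scales attached to $\cO$ in Lemma \ref{lem:geom}. Fix $\phi\in C_c^\infty(\R;[0,1])$ equal to $1$ on $[\min V-1,E_0]$, and put
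\[ U(s)=(2\pi h)^d\,\iota\,\phi(P)e^{isP}\iota^*,\qquad U_0(s)=\int_{\R^d}\phi(P_\cO+|\xi|^2)\,e^{is(P_\cO+|\xi|^2)}\,d\xi . \]

\begin{lem}\label{lem:disp}
There are constants $C,c_0>0$ and $L\geq1$, independent of $\cO$, for which the following hold.
\begin{itemize}
\item[(a)] $\|U(0)\|\le C$, and $\|U_0(s)\|\le C\jb s^{-d/2}$ for all $s$.
\item[(b)] If $h\le R$ and $|s|\le c_0R/h$, then $\|U(s)\|\le C\jb s^{-(d-1)/2}$.
\item[(c)] If $\hbar=h/r\le1$ and $|s|\le c_0/\hbar$, then
\[ \|U(s)-U_0(s)\|\le C\jb s^{-d/2}\min\big(1,\hbar\jb s+\hbar^2|s|^3\big). \]
\item[(d)] If $\hbar=h/r\le1$, then $\|U(s)-U_0(s)\|\le C\hbar^2\jb s^L$ for all $s$.
\end{itemize}
\end{lem}

\begin{proof}
Sobolev's inequality on balls of radius $h$, together with Lemma \ref{lem:geom}(a), gives
\begin{equation}\label{eq:restr}
\|\iota u\|^2\le Ch^{-d}\|u\|^2_{H_h^N}
\end{equation}
for large $N$. This bounds $U(0)$. The bound for $U_0$ follows from the spectral theorem and stationary phase in $\xi$.

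For the other parts, divide distances by $\ell$, where $\ell=R$ in (b) and $\ell=r$ in (c) and (d). This replaces $h$ by $\hbar=h/\ell$ and leaves $U$ and $U_0$ unchanged. The rescaled manifolds and potentials have uniformly bounded geometry. Cover $\cO$ by balls of a small fixed radius with bounded overlap. By Lemma \ref{lem:geom}(b), in a fixed enlargement of each ball $\cO$ lies in a submanifold $Y$ of uniformly bounded geometry. In (b), $Y$ has codimension $k=d-1$. In (c) and (d), $Y=\cO$ and $k=d$.

The constructions \eqref{eq:fP} and \eqref{eq:WKB} depend only on these local bounds. Their remainders are summed in operator norm using the bounded overlap. For $t=\hbar s$ small, $\phi(P)e^{itP/\hbar}$ is thus a sum of local parametrices, up to an error that is $O(\hbar^\infty)$ from $H_\hbar^{-N}$ to $H_\hbar^N$. This error is negligible by \eqref{eq:restr}. It suffices to work in one ball.

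Take Fermi coordinates $(y,z)$ along $Y=\{z=0\}$, with dual variables $(\eta,\xi)$. At $z=0$ we have $p=p_Y(y,\eta)+|\xi|^2$, where $p_Y$ is the intrinsic Hamiltonian of $Y$. Let $\varphi_Y$ be its phase as in \eqref{eq:WKB}. The Taylor coefficients of $\varphi$ in $t$ of orders one and two are $p$ and $\frac12(\partial_\eta p\cdot\partial_yp+\partial_\xi p\cdot\partial_zp)$. Since $\partial_\xi p=2\xi$ at $z=0$, it follows that
\[ \varphi|_{z=0}=\varphi_Y(t,y,\eta)+t\big(|\xi|^2+t\,\xi\cdot\alpha_1+t^2\alpha_2\big) \]
with smooth bounded $\alpha_1,\alpha_2$.

For small $t$, the bracket has a unique critical point in $\xi$. This point is $O(t)$ and the critical value is $O(t^2)$. By the Morse lemma with parameters, a change of the variable $\xi$, equal to the identity at $t=0$, turns the bracket into $|\xi|^2+t^2\alpha_3(t,y,\eta)$. So $(2\pi\hbar)^k$ times the kernel restricted to $Y\times Y$ is
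\begin{equation}\label{eq:rest}
(2\pi\hbar)^{-\dim Y}\int e^{i(\varphi_Y+t^3\alpha_3-y'\cdot\eta)/\hbar}\Big(\int e^{is|\xi|^2}q'\,d\xi\Big)d\eta ,
\end{equation}
where $q'=\phi(p_Y+|\xi|^2)+O(|t|+\hbar)$ in $C^\infty$, with uniformly compact support in $(\eta,\xi)$.

The inner integral and its derivatives in $(y,\eta)$ are $O(\jb s^{-k/2})$. The phase $\varphi_Y+t^3\alpha_3$ is close to $y\cdot\eta$. By the standard $L^2$ bound for nondegenerate oscillatory integrals, \eqref{eq:rest} has norm $O(\jb s^{-k/2})$ from $H_\hbar^{-N}(Y)$ to $H_\hbar^N(Y)$. In case (b), the argument for \eqref{eq:restr} shows that restriction from $H^N_\hbar(Y)$ to $L^2(\cO)$ has norm $O(\hbar^{-1/2})$. This proves (b).

In case (c), the parametrix on $\cO$ shows that $U_0(s)$ also has the form \eqref{eq:rest}, with $\alpha_3=0$ and an amplitude $q''=\phi(p_Y+|\xi|^2)+O(|t|+\hbar)$. If $|t|^3\le\hbar$, the difference has phase $\varphi_Y$ and amplitude
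\[ e^{it^3\alpha_3/\hbar}q'-q''=O\big(|t|+\hbar+|t|^3/\hbar\big)\quad\text{in }C^\infty . \]
If $|t|^3>\hbar$, estimate the two operators separately. This proves (c).

For (d), put $f(E)=\phi(E)e^{isE}$, and use \eqref{eq:fP} at the centre $x\in\cO$ of geodesic normal coordinates. The kernel of $f(P)$ at $(x,\exp_xv)$ is
\[ (2\pi\hbar)^{-n}\int e^{-iv\cdot\xi/\hbar}\big(f(p)-i\hbar f''(p)\,\xi\cdot\nabla V\big)\,d\xi+O\big(\hbar^{2-n}\jb s^L\jb{v/\hbar}^{-n-1}\big), \]
where $p=|\xi|^2+V(x)$. Suppose that $\exp_xv\in\cO$ has intrinsic normal coordinates $v'\in T_x\cO$. Then $|v|^2=|v'|^2+O(|v'|^4)$. Also $v\cdot\nabla V=O(|v'|^2)$, because $\nabla V$ is normal to $\cO$.

The term with $f(p)$ is radial in $v$, and the term with $f''(p)$ is $v\cdot\nabla V$ times a radial function. Within the stated error, we may therefore drop the second term and replace $v$ by $v'$ in the first. Now integrate over the $d$ normal components of $\xi$. By the same formula on $\cO$, the result is $(2\pi\hbar)^{-d}$ times the kernel of $U_0(s)$, again within the stated error. Schur's test gives (d).
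\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
We may assume $E\ge\min V$, since otherwise both sides vanish. For a unit vector $u\in L^2(\cO)$, consider the positive measures $\phi\,d\jb{e(\cdot)u,u}$ and $\phi\,d\jb{e_0(\cdot)u,u}$. Their Fourier transforms are $\jb{U(s)u,u}$ and $\jb{U_0(s)u,u}$. The second measure gives mass $O(l^{\min(1,d/2)})$ to intervals of length $l\le1$.

Take $\Gamma$ and $\gamma_+$ as in Section \ref{sec:4} with $T_0=1$, and put $a=\min V-1$. For $N\ge c_0$, the indicator function of $[a,E]$ lies between the two functions
\[ \Gamma(N(\cdot-E))-\Gamma(N(\cdot-a))\pm\big(\gamma_+(N(\cdot-E))+\gamma_+(N(\cdot-a))\big). \]
Their Fourier transforms are supported in $[-N,N]$ and are $O(\jb s^{-1})$. Integrating them against both measures gives
\[ \|e(E)-e_0(E)\|\le CN^{-\min(1,d/2)}+C\int_{|s|\le N}\|U(s)-U_0(s)\|\,\frac{ds}{\jb s}. \]
By part (a) of Lemma \ref{lem:disp}, the left side is always bounded. Suppose now that $\hbar=h/r\le1$.

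If $d\le3$, take $N=c_0/\hbar$ and use (c), splitting the integral at $|s|=\hbar^{-2/3}$. This gives the bound $C\hbar^{d/3}$.

If $d\ge4$, take $N=c_0R/h$ and $\eta=1/(2L+2)$. There are three ranges.
\begin{itemize}
\item On $|s|\le\hbar^{-\eta}$, part (d) gives $O(\hbar^{3/2})$.
\item On $\hbar^{-\eta}\le|s|\le c_0/\hbar$, part (c) gives $O(\hbar^{1+\eta}+\hbar^{4/3})$.
\item On $c_0/\hbar\le|s|\le N$, parts (a) and (b) give $O(\hbar^{3/2})$.
\end{itemize}
For every principal orbit we have thus shown
\[ \|e(E)-e_0(E)\|\le C\begin{cases}\min(1,h/r)^{d/3},&d\le3,\\ h/R+\min(1,h/r)^{1+\eta},&d\ge4.\end{cases} \]
Integrating with the help of Lemma \ref{lem:geom}(c) gives \eqref{eq:Cgoal}.
\end{proof}

\appendix
\section{}

Here we prove the geometric facts used above. An \emph{$\ell$-chart at $x$} is a diffeomorphism $\Xi$ from the ball $B(x,\ell)$ onto an open subset of Euclidean space such that
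\[ \Xi(x)=0,\qquad|(d\Xi)^{-1}|\le C_0,\qquad|\nabla^j\Xi|\le C_j\ell^{1-j}\quad(j\ge1). \]
Part (a) of the next lemma is known, see \cite{BH1,LMR}.

\begin{lem}\label{lem:geom}
Let $X$ be a closed Riemannian $G$-manifold. There are constants $C,C_j$ and invariant measurable functions $0<r\le R\le1$ on $X_\reg$ with the following properties.
\begin{itemize}
\item[(a)] $\vol(\cO\cap B(x,t))\le Ct^\kappa$ for all principal orbits $\cO$, all $x\in X$ and all $t>0$.
\item[(b)] Every $x\in X_\reg$ has an $r(x)$-chart in which $Gx$ is the zero set of the last $d$ coordinates. If $d\ge1$, it also has an $R(x)$-chart in which the last $d-1$ coordinates vanish on $Gx$.
\item[(c)] On $X_\reg/G$ one has $\vol\{r\le t\}\le Ct$ and $\int R^{-1}d\cO<\infty$. If there are no boundary orbits, one can take $r=R$.
\end{itemize}
\end{lem}

\begin{proof}
We use induction on $\dim X$. Cover $X$ by finitely many relatively compact parts of tubes, and treat each part separately. By invariance, it suffices to consider points $x=[e,w]$. The charts $(Z,y,w_1)$ of Section \ref{sec:slices} have uniformly bounded geometry there. Below, $c'$ denotes a small constant. If $W_1=0$, take $r=R=c'$.

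Otherwise let $w=(y_0,s\omega)$ with $\omega\in S$. In the chart, the orbit of $x$ is $\{y=y_0,\ w_1\in sK\omega\}$. Statement (a) for $S$ is invariant under dilation, so it implies (a) for $X$. Let $r'$ and $R'$ be the functions for $S$. If $\Xi'$ is an $\ell$-chart of $S$ at $\omega$, then
\[ \big(Z,\ s\,\Xi'(w_1/|w_1|),\ |w_1|-s,\ y-y_0\big) \]
is a $c's\ell$-chart at $x$. Its last $1+\dim W_0$ coordinates vanish on the orbit. We may therefore take $r(x)=c's\,r'(\omega)$, and $R(x)=c's\,R'(\omega)$ if $d_1\ge2$. If $d_1=1$, then $\dim W_0=d-1$, and the chart $(Z,w_1-s\omega,y-y_0)$ allows $R(x)=c'$. This proves (b).

For (c) we use \eqref{eq:polar}. If $d_1\ge2$, the induction hypothesis gives
\[ \vol\{r\le t\}\le C\int_0^1s^{d_1-1}\,\frac ts\,ds\le Ct,\qquad \int R^{-1}d\cO\le C\int_0^1s^{d_1-2}ds<\infty . \]
If $d_1=1$, then $r'$ and $R$ are constant, and both bounds are immediate. Finally, if $X$ has no boundary orbits, the case $d_1=1$ does not occur and $S$ has no boundary orbits either. Then $r=R$ by induction.
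\end{proof}

\end{document}
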